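# Two-Dimensional Pattern Matching with Rotations in $\tilde O(n^2m^{2/3}+m^3)$ Time

Claude

*Autonomous unpublished manuscript*

**Abstract.** Finding a pattern in a digital image is much harder when the pattern may be rotated through an arbitrary angle. An $m\times m$ pattern can have $\Theta(m^3)$ digitized rotations, and they do not all cover the same pixels. For an $n\times n$ text, the best known worst-case bound has been $O(n^2m^2+m^4)$, obtained by Amir, Kapah and Tsur in 2004.

We give a Monte Carlo algorithm that solves the same exact problem, over any alphabet, in $\tilde O(n^2m^{2/3}+m^3)$ time. The algorithm filters placements using only $O(\sqrt m)$ ranges of angles, and it checks the survivors by range searching among the color changes of the text. Its analysis rests on a trade-off. In an $m\times m$ block of locations, the number of survivors times the number of color changes that they cover is $O(m^4\log m)$.

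## 1. Introduction

Pattern matching in images is a classical extension of string matching. Without rotations, it can be solved in linear time [6]. This paper concerns the **rotated matching problem** [1, 2, 7, 8]. The input is an $n\times n$ text $T$ and an $m\times m$ pattern $P$, with $m\le n$. The pattern is laid on the text so that the two grids agree, and is then rotated about its center. It *occurs* there if every text pixel whose center it covers has the color of the pattern cell containing that center. The output is the set of locations at which the pattern occurs for some angle.

The angle is a real number, but only finitely many angles behave differently. Amir, Butman, Crochemore, Landau and Schaps [1] showed that a pattern can have $\Theta(m^3)$ distinct digitized rotations, and they solved the problem in $O(n^2m^3)$ time. Amir, Kapah and Tsur [2] reduced this to $O(n^2m^2)$, after $O(m^4)$ preprocessing. We know of no better worst-case bound.

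A familiar shortcut is to try only $O(m)$ evenly spaced angles, with one Fourier transform for each. This takes $\tilde O(n^2m)$ time, where $\tilde O$ hides factors polylogarithmic in $n$. It does not solve the exact problem, since on the order of $m^2$ different rotated patterns may lie between two consecutive samples.

**What Is New Here.** We solve the exact problem in
$$\tilde O(n^2m^{2/3}+m^3)$$
time, with high probability (Theorem 9). Up to logarithmic factors, this improves on [2] by a factor of at least $m$ for all $n\ge m$, and by a factor of $m^{4/3}$ once $n\ge m^{7/6}$. In the latter range the exact algorithm is also asymptotically faster than the shortcut.

The difficulty lies at the boundary of the pattern. If all rotated patterns covered the same pixels, one fingerprint per location and a table lookup would be enough. But the boundary of a rotating square keeps gaining and losing pixels, and one of them may decide the answer.

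We therefore work in two stages. The first stage ignores a margin of width about $\sqrt m$ and leaves a list of *candidates*. Each candidate is a location together with a range of angles of length about $1/m$. The second stage settles each candidate exactly, using a few range-sum queries on the *breaks* of the text, the pixels at which the color changes.

In an $m\times m$ block of locations, $Q$ such queries on $N$ breaks cost about $(QN)^{2/3}+Q+N$. The obvious bounds $Q=O(m^3)$ and $N=O(m^2)$ are too weak for our purpose. Our main technical result, Theorem 6, says that for every text and pattern
$$Q=O(m^{5/2}\log m),\qquad QN=O(m^4\log m).$$
A pattern with few color changes can match in many ways, but only where the text has few breaks. A pattern with many color changes cannot match in many ways. The second assertion needs care, because a rotated grid can miss cells of the pattern altogether.

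**Remark.** The algorithm returns a matching angle for each reported location. It can also list all occurrences, grouped by the rotated pattern involved, in $\tilde O(1)$ further time per item. This list can have $\Omega(n^2m^3)$ items, so the bound above applies to reporting locations, as in [2].

**Previous Related Work.** The combinatorial model goes back to Fredriksson and Ukkonen [8]. Fredriksson, Navarro and Ukkonen [7] obtained the optimal *average* time $O(n^2\log m/m^2)$ for random inputs. Hundt and Liśkiewicz [9] find the best rotation between two $m\times m$ images, at one location, in $O(m^3)$ time. Like these earlier exact methods, our preprocessing passes through all rotated patterns.

Several of our tools are borrowed. Fingerprints are due to Karp and Rabin [10], and matching by convolution to Fischer and Paterson [5]. Combining two prefix searches by orthogonal range searching is standard in text indexing [12]. Filtering first and then exploiting the structure of the surviving part of the text is common in matching with mismatches; see [4] for two dimensions without rotations. From Zhou, Chiang and Yap [16] we take the cutting of a rotating polygon into "nice" triangles at the center of rotation, and the conservative classification of configuration boxes by nearby features. The proof of Theorem 6 uses circular averages of Fourier transforms in the manner of Mattila [14], and a mean-square lattice-point argument in the manner of Kendall [11].

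**Overview of the Paper.** Section 2 reviews the model and the basic tools. Section 3 describes the filter and bounds what survives it. Section 4 shows how to settle one candidate. Section 5 assembles the algorithm, and Section 6 concludes. The proofs are collected in the appendix.

## 2. Review: Rotated Patterns, Fingerprints and Range Sums

We use a word RAM with $\Theta(\log n)$-bit words, each color fitting in a word. We assume that $m$ exceeds a suitable absolute constant, since otherwise brute force takes $O(n^2)$ time.

**Occurrences.** Put the center of the pattern at the origin, so that the pattern fills $\Pi=[-m/2,m/2)^2$. Let $\Lambda=z_0+\mathbb Z^2$, where $z_0=(0,0)$ for odd $m$ and $z_0=(\frac12,\frac12)$ for even $m$. The **cells** of the pattern are the squares $a+[-\frac12,\frac12)^2$ for $a\in\Lambda\cap\Pi$. We write $P(y)$ for the color of the cell containing $y$. The choice of closed sides is only a tie-breaking convention.

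Text **pixels** are identified with their centers, which also lie in $\Lambda$. We rename the colors so that those of $P$ lie in $\{1,\dots,m^2\}$ and all others are $0$. We extend $T$ by $0$ to all of $\Lambda$.

A **location** is a vector $c\in\mathbb Z^2$ that puts the center of the pattern on the text. With $R_\theta$ denoting rotation by $\theta$, let
$$S_\theta=\Lambda\cap R_\theta\Pi,\qquad P_\theta(z)=P(R_{-\theta}z),\qquad T_c(z)=T(c+z).$$
The configuration $(c,\theta)$ is an **occurrence** if $T_c=P_\theta$ on $S_\theta$.

Let $e_1,e_2$ be the unit coordinate vectors. A pixel $x$ is a **break** if $T(x)\ne T(x+e_j)$ for some $j\in\{1,2\}$. Let $X$ be the set of breaks.

We write $|x|$ for the Euclidean norm, and $\|x\|_\theta=\|R_{-\theta}x\|_\infty$. Then
$$|x|/\sqrt2\le\|x\|_\theta\le|x|,\qquad \big|\,\|x\|_\theta-\|x\|_{\theta'}\big|\le |x|\,|\theta-\theta'|. \tag{1}$$

**Sectors and States.** Let $\delta=\sqrt m$. Partition the circle of angles into $O(m)$ arcs of length between $1/(2m)$ and $1/m$, called **narrow sectors**. Group consecutive narrow sectors into $O(\sqrt m)$ **wide sectors** of length at most $\delta/m$. The first angle of a sector $I$ is denoted by $\theta_I$. We choose it so that its sine and cosine are rationals with $O(\log m)$ bits.

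An angle $\theta$ is **critical** if $R_{-\theta}z$ lies on a grid line of the pattern for some $z\in\Lambda$ with $|z|\le m$. Within a narrow sector, each such point travels a distance of at most $1$, so it contributes $O(1)$ critical angles. Hence a narrow sector splits into $O(m^2)$ **states** (single angles and open arcs), on each of which $S_\theta$ and $P_\theta$ are constant. Along these states, each pixel changes its color or its membership in $S_\theta$ only $O(1)$ times.

The states and the changes can be listed in $\tilde O(m^2)$ time per narrow sector. All geometric tests involve algebraic numbers of bounded degree with $O(\log n)$ bits, and take $\tilde O(1)$ time.

For a wide sector $J$, define its **core** and its **hull** by
$$K_J=\{z\in\Lambda:\|z\|_{\theta_J}\le m/2-2\delta\},\qquad H_J=\{z\in\Lambda:\|z\|_{\theta_J}\le m/2+\delta\}.$$
Put $r=m/2-3\delta$. By (1), for every $\theta\in J$,
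$$\{z\in\Lambda:\|z\|_\theta\le r\}\subseteq K_J\subseteq S_\theta\subseteq H_J\subseteq\{z\in\Lambda:\|z\|_\theta\le m/2+2\delta\}. \tag{2}$$

**Fingerprints.** A **shape** is a core $K_J$ or a set $S_\theta\cap S_{\theta'}$. Choose a prime $p>m^2$ and independent random nonzero $\beta_1,\beta_2,\gamma_1,\gamma_2\in\mathbb F_p$. Write $\gamma^z=\gamma_1^{\lfloor z_1\rfloor}\gamma_2^{\lfloor z_2\rfloor}$. The fingerprint of an image $G$ on a shape $U$ is
$$\varphi(G,U)=G(z_0)+\sum_{j=1}^2\ \sum_{z:\ z,\,z+e_j\in U}\big(G(z+e_j)-G(z)\big)\,\beta_j\gamma^z\ \in\mathbb F_p .$$

**Lemma 1.** *Every shape contains $z_0$ and is connected by unit horizontal and vertical steps. If two images with colors in $\{0,\dots,m^2\}$ differ on a shape, their fingerprints on it agree with probability $O(m/p)$.*

There are only $n^{O(1)}$ shapes and images $T_c$, $P_\theta$. So for any constant $b$, a prime $p=n^{O(1)}$ avoids all collisions among them with probability at least $1-n^{-b}$. From now on we assume that there are no collisions.

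We fingerprint differences of colors because then only the breaks contribute. With $\mu_j(x)=(T(x+e_j)-T(x))\beta_j\gamma^x$, we have
$$\varphi(T_c,U)=T(c+z_0)+\gamma^{-c}\sum_{j=1}^2\ \sum_{x\in X\cap(c+U)\cap(c+U-e_j)}\mu_j(x). \tag{3}$$

**Range Sums.** We evaluate (3) with the following result.

**Proposition A** (Matoušek [13]). *Fix $\eta>0$. Given $N$ points in the plane with weights in a commutative semigroup, and a parameter $N\le M\le N^2$, one can build in $\tilde O(N^{1+\eta}+M)$ time a structure that returns the total weight in a query triangle in $\tilde O(N/\sqrt M)$ time.*

Our weights lie in a field. By inclusion–exclusion over $O(1)$ possibly degenerate triangles, the same bound therefore holds for convex polygons with $O(1)$ open or closed sides.

## 3. Wide Sectors

Partition the locations into $O(n^2/m^2)$ **blocks** of size at most $m\times m$. Throughout this section we fix one block.

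### 3.1. Boxes and Candidates

Call $(c,\theta)$ **plausible** if $T_c=P_\theta$ on $K_J$, where $J$ is the wide sector containing $\theta$. Every occurrence is plausible. A **box** is a pair $(c,J)$ of a location in the block and a wide sector. A box is

- **blank** if $c+H_J$ contains no break;
- **mixed** if it is not blank and $(c,\theta)$ is plausible for some $\theta\in J$;
- **dead** otherwise.

A dead box contains no occurrence. In a blank box, $T_c$ is constant on every $S_\theta$ with $\theta\in J$, by (2) and Lemma 1. Its occurrences are therefore the angles at which $P_\theta$ is constant with color $T(c+z_0)$, and these can be tabulated in advance.

Only the mixed boxes need more work. A **candidate** is a pair $(c,I)$, where $(c,J)$ is mixed, $I\subseteq J$ is a narrow sector, and $(c,\theta)$ is plausible for some $\theta\in I$. For the analysis, we fix one such $(c,\theta)$ for each candidate and call it the **witness**. Let $Q$ be the number of candidates, and let
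$$X^*=X\cap\bigcup_{(c,J)\text{ mixed}}(c+H_J),\qquad N=|X^*|.$$

Both $Q$ and $N$ are controlled by the color changes of the pattern. Put
$$Y=\{a\in\Lambda:\ \|a\|_\infty\le r-2,\ \ P(a)\ne P(a+e_j)\text{ for some }j\},\qquad t=\max\big\{\delta,\ \sqrt{|Y|}/100\big\}.$$
Thus $\sqrt m\le t\le m/100$ and $|Y|=O(t^2)$.

**Lemma 2.** *If $(c,\theta)$ is plausible and $x$ is a break with $\|x-c\|_\theta\le r-4$, then $R_{-\theta}(x-c)$ is within $\ell_\infty$-distance $3/2$ of a point of $Y$.*

There is no converse: a pattern cell may contain no pixel center, and then its color is invisible in the text.

### 3.2. Unions of Large Squares

For $g=(c,\theta)$ with $c\in\mathbb R^2$, let $B_g(s)=\{x\in\mathbb R^2:\|x-c\|_\theta\le s\}$.

**Lemma 3.** *Let $\mathcal G$ be a finite set of configurations whose centers lie in a square of side $O(m)$, and let $V(s)=\bigcup_{g\in\mathcal G}B_g(s)$. Suppose that $u\ge1$ and $0.4m\le s<s+u\le0.6m$. Then:*

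*(a) $V(s+u)\setminus V(s)$ contains $O(mu)$ points of any translate of $\mathbb Z^2$;*

*(b) $V(s)$ is covered by $O(m/u)$ of the squares $B_g(s+u)$, $g\in\mathcal G$.*

Below, $V(s)$ refers to the set of all witnesses unless we say otherwise. By (2), $X^*\subseteq V(m/2+2\delta)$.

**Lemma 4.** *(i) $V(m/2+2\delta)$ contains $O(mt)$ breaks. (ii) Each narrow sector belongs to $O(mt)$ candidates.*

### 3.3. Few Candidates or Few Breaks

Lemma 4 gives $Q=O(m^2t)$, which is good enough only when $t$ is small. For large $t$ we need a bound that *decreases* with $t$. It comes from the next estimate, a discrete form of the standard trace inequality for circles. For a finitely supported $q:\Lambda\to\mathbb R$, write $\hat q(\xi)=\sum_x q(x)e^{-2\pi i x\cdot\xi}$ and $\|q\|^2=\sum_x q(x)^2$.

**Lemma 5.** *If $q$ is supported in a square of side $O(m)$, then for every $\xi\ne0$,*
$$\int_0^{2\pi}|\hat q(R_\theta\xi)|^2\,d\theta=O\big(m\,(1+1/|\xi|)\,\|q\|^2\big).$$

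The lemma is used twice. First, it shows that at most angles the text pixels see a constant fraction of the color changes of the pattern. At such an angle, a plausible configuration makes a certain smooth correlation between text and pattern large. Second, the lemma shows that this correlation is rarely large.

**Theorem 6.** *In every block, $N=O(mt)$ and $Q=O(m^3\log m/t)$. In particular, $N=O(m^2)$, $Q=O(m^{5/2}\log m)$ and $QN=O(m^4\log m)$.*

## 4. Narrow Sectors

A candidate still contains $O(m^2)$ states, and we cannot afford to try them one by one. Fix a narrow sector $I$.

### 4.1. Monotone Runs

The rays from the origin through the vertices and the edge midpoints of $\Pi$ cut it into eight right triangles. These are nice triangles in the sense of [16]. Along the outer edge of each one, the distance to the origin is monotone. This leads to the following lemma.

**Lemma 7.** *The states of $I$ can be split into $O(1)$ runs of consecutive states such that, along each run, the membership of each pixel in $S_\theta$ changes at most once.*

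Number the states of a run $1,\dots,k$, and write $S_i$ and $P_i$ for the pixel set and the rotated pattern of state $i$. Put
$$A_i=S_i\cap S_k,\qquad A_i'=S_i\cap S_1.$$
By Lemma 7,
$$A_1\subseteq\dots\subseteq A_k,\qquad A_1'\supseteq\dots\supseteq A_k',\qquad S_i=A_i\cup A_i'. \tag{4}$$

### 4.2. Settling a Candidate

By (4), a match on $S_i$ is the conjunction of two matches, each on a member of a nested chain of shapes. Along a nested chain, matching becomes prefix search.

**Lemma 8.** *After $\tilde O(m^2)$ preprocessing of $I$, one can decide, for any location $c$, whether some $(c,\theta)$ with $\theta\in I$ is an occurrence, and find such a $\theta$. This takes $\tilde O(1)$ time and $O(\log^2m)$ evaluations of fingerprints $\varphi(T_c,S_\theta\cap S_{\theta'})$ with $\theta,\theta'\in I$. All matching states can be listed in $\tilde O(1)$ further time each.*

## 5. The Algorithm

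**Preprocessing.** Apply Lemma 8 to every narrow sector. For each wide sector $J$, build two sorted tables:

- The **core table** holds the distinct pairs $(\varphi(P_\theta,K_J),I)$, where $I\subseteq J$ is a narrow sector and $\theta\in I$.
- The **blank table** holds, for each color, the states in $J$ at which $P_\theta$ is constant with that color.

**Search.** For each block, do the following.

1. For each wide sector $J$ and all locations $c$ in the block, compute $\varphi(T_c,K_J)$ and the number of breaks in $c+H_J$.
2. Answer each blank box from the blank table. For every other box, look up its fingerprint in the core table. This identifies the mixed boxes and lists the candidates.
3. Compute $X^*$. Build the structure of Proposition A on $X^*$, once with weights $\mu_1$ and once with weights $\mu_2$, taking $M=\min\{N^2,\lceil m^{8/3}\rceil\}$.
4. Settle each candidate by Lemma 8, evaluating the fingerprints by (3).

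**Theorem 9.** *For every constant $b$, the rotated matching problem can be solved in $\tilde O(n^2m^{2/3}+m^3)$ time with error probability at most $n^{-b}$. A matching angle is returned for each reported location. All matching pairs of a location and a state can be listed in $\tilde O(1)$ further time each.*

## 6. Conclusions

After preprocessing, exact matching under rotations costs $\tilde O(m^{2/3})$ time per location, in place of $O(m^2)$. This is less than the number of angles needed merely to place the corners of the pattern to within one pixel.

The result has limitations. The algorithm is Monte Carlo, whereas that of [2] is deterministic. We have not tried to optimize the logarithmic factors. We also prove no matching lower bound. The exponent $2/3$ comes from range searching, and we do not claim that it is optimal.

Two questions remain. Can the problem be solved in $\tilde O(n^2+m^3)$ time? And can one avoid passing through all rotated patterns, so as to beat $m^3$ when $n=O(m)$?

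## APPENDIX: Proofs

**Lemma 1.** *Every shape contains $z_0$ and is connected by unit horizontal and vertical steps. If two images with colors in $\{0,\dots,m^2\}$ differ on a shape, their fingerprints on it agree with probability $O(m/p)$.*

*Proof.* A shape $U$ consists of the points of $\Lambda$ in one or two squares centered at the origin, with a common half-side $s\ge1$. It is therefore defined by constraints $\nu\cdot z\le s$ or $\nu\cdot z<s$, with $\nu$ a unit vector, and $|z|\le\sqrt2\,s$ on $U$.

Let $z\in U$ with $\|z\|_\infty\ge1$. By symmetry, suppose that $|z_1|\ge|z_2|$, so that $|z_2|\le s$. Put $z'=z-\operatorname{sgn}(z_1)e_1$ and consider one constraint.

- If $\nu_1z_1\ge0$, then $\nu\cdot z'\le\nu\cdot z$.
- Otherwise $\nu_1z_1'\le0$ and $|\nu_2|<1$, so $\nu\cdot z'\le|\nu_2||z_2|<s$.

Thus $z'\in U$. Repeating this step leads to $\{z\in\Lambda:\|z\|_\infty<1\}$. This set is a single pixel or a $2\times2$ block. It is contained in $U$ and contains $z_0$.

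The difference of two fingerprints is a Laurent polynomial in $\beta_1,\beta_2,\gamma_1,\gamma_2$, in which distinct terms of the definition have distinct monomials. If it is the zero polynomial, then the two images agree modulo $p$ at $z_0$ and have the same differences modulo $p$ across every step in $U$. By connectivity and $p>m^2$, they are equal on $U$. Otherwise, clearing denominators gives a nonzero polynomial of degree $O(m)$, and the Schwartz–Zippel lemma [15] applies. ∎

**Lemma 2.** *If $(c,\theta)$ is plausible and $x$ is a break with $\|x-c\|_\theta\le r-4$, then $R_{-\theta}(x-c)$ is within $\ell_\infty$-distance $3/2$ of a point of $Y$.*

*Proof.* Let $x'=x+e_j$ have a color different from that of $x$. By (2), both $x-c$ and $x'-c$ lie in the core. So $y=R_{-\theta}(x-c)$ and $y'=R_{-\theta}(x'-c)$ lie in cells of different colors, with centers $a$ and $a'$, say. Since $|y-y'|=1$, we have $\|a-a'\|_\infty\le1$.

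Join $a$ to $a'$ by at most two unit steps within their bounding box. One of the steps joins two cell centers $a''$ and $a''+e_i$ of different colors. Then $\|a''-y\|_\infty\le3/2$, so $\|a''\|_\infty\le r-2$ and $a''\in Y$. ∎

**Lemma 3.** *Under the stated assumptions, (a) $V(s+u)\setminus V(s)$ contains $O(mu)$ points of any translate of $\mathbb Z^2$, and (b) $V(s)$ is covered by $O(m/u)$ of the squares $B_g(s+u)$.*

*Proof.* Split $\mathcal G$ into $O(1)$ groups, each having its centers in a disc of radius $m/20$. If (a) and (b) hold for each group, they hold for $\mathcal G$. So we may assume that every center satisfies $|c|\le m/20$.

Let $m/10\le\sigma\le\sigma'\le m$, and put $\lambda=1+20(\sigma'-\sigma)/m$. For $x\in B_g(\sigma')$,
$$\|x/\lambda-c\|_\theta\le\frac{\sigma'+(\lambda-1)m/20}{\lambda}=\frac{\sigma+2(\sigma'-\sigma)}{\lambda}\le\sigma .$$
Hence $V(\sigma)\subseteq V(\sigma')\subseteq\lambda V(\sigma)$, and
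$$\operatorname{area}\big(V(\sigma')\setminus V(\sigma)\big)\le(\lambda^2-1)\operatorname{area}V(\sigma)=O\big(m(\sigma'-\sigma)\big). \tag{5}$$

(a) The open discs of radius $1/2$ around the points in question are disjoint. They lie in $V(s+u+\frac12)\setminus V(s-\frac12)$, which has area $O(mu)$ by (5).

(b) Choose a maximal set of points $p_i$ in $V(s)\setminus V(s-u)$ with mutual distances at least $u$. The open discs of radius $u/2$ around them are disjoint and lie in $V(s+u/2)\setminus V(s-3u/2)$. Since $s-3u/2\ge m/10$, (5) shows that there are $O(m/u)$ such points. For each $p_i$, choose $g_i\in\mathcal G$ with $p_i\in B_{g_i}(s)$.

Let $x\in V(s)$, and take a ray from the origin through $x$. Let $x^+$ be the last point of the compact set $V(s)$ on this ray. Since $V(s-u)$ lies in the interior of $V(s)$, we have $x^+\notin V(s-u)$. By maximality, $x^+$ is within distance $u$ of some $p_i$, so $x^+\in B_{g_i}(s+u)$. This square is convex and contains the origin, so it contains $x$. ∎

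**Lemma 4.** *(i) $V(m/2+2\delta)$ contains $O(mt)$ breaks. (ii) Each narrow sector belongs to $O(mt)$ candidates.*

*Proof.* All radii below lie in $[0.4m,0.6m]$, because $t\le m/100$ and $m$ is large.

(i) By Lemma 3(a), $V(m/2+2\delta)\setminus V(r-4-t)$ contains $O(m(\delta+t))=O(mt)$ pixels. By Lemma 3(b), $V(r-4-t)$ is covered by $O(m/t)$ squares $B_g(r-4)$, where each $g$ is a witness. By Lemma 2, each of these squares contains $O(|Y|)=O(t^2)$ breaks. The total is $O(mt)$.

(ii) Fix a narrow sector $I\subseteq J$. We now center the squares at the breaks. Let
$$V'(s)=\bigcup_{x\in X^*}B_{(x,\theta_I)}(s).$$
Lemma 3 applies to $V'$, since $X^*$ lies in a square of side $O(m)$.

If $(c,I)$ is a candidate, then $c+H_J$ contains a point of $X^*$. So $c\in V'(m/2+2\delta)$ by (2). By Lemma 3(a), $O(mt)$ of these locations lie outside $V'(r-5-t)$. By Lemma 3(b), the others lie in $O(m/t)$ squares $B_{(x,\theta_I)}(r-5)$ with $x\in X^*$.

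Fix one of these squares. Let $(c,I)$ be a candidate with $c$ in the square, and let $(c,\theta)$ be its witness. Since $|x-c|\le m$ and $|\theta-\theta_I|\le1/m$, (1) gives $\|x-c\|_\theta\le r-4$. By Lemma 2, $c$ lies within distance $O(1)$ of $x-R_{\theta_I}a$ for some $a\in Y$. So the square accounts for $O(|Y|)=O(t^2)$ candidates. The total is again $O(mt)$. ∎

**Lemma 5.** *If $q$ is supported in a square of side $O(m)$, then $\int_0^{2\pi}|\hat q(R_\theta\xi)|^2d\theta=O(m(1+1/|\xi|)\|q\|^2)$ for every $\xi\neq0$.*

*Proof.* Write $R_\theta\xi=\rho(\cos\alpha,\sin\alpha)$, where $\rho=|\xi|$. Consider one of the two arcs on which $|\sin\alpha|\ge1/\sqrt2$. Let $q_j$ be the $O(m)$ nonzero rows of $q$, viewed as functions of one variable. By Cauchy–Schwarz,
$$|\hat q(R_\theta\xi)|^2\le O(m)\sum_j|\hat q_j(\rho\cos\alpha)|^2 .$$
The function $|\hat q_j|^2$ has period $1$ and mean $\|q_j\|^2$. Substituting $s=\rho\cos\alpha$, we see that the integral of $|\hat q_j(\rho\cos\alpha)|^2$ over the arc is at most
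$$\frac{\sqrt2}{\rho}\int_{-\rho}^{\rho}|\hat q_j(s)|^2\,ds\le\frac{\sqrt2\,(2\rho+1)}{\rho}\,\|q_j\|^2 .$$
Now sum over $j$. On the two remaining arcs, use columns in place of rows. ∎

**Theorem 6.** *In every block, $N=O(mt)$ and $Q=O(m^3\log m/t)$.*

*Proof.* The bound on $N$ follows from Lemma 4(i). If $t=\delta$, then Lemma 4(ii) gives $Q=O(m^2t)=O(m^3/t)$. So assume that $t>\delta$, which means that $|Y|=10^4t^2$.

*Step 1: the test functions.* Choose $e\in\{e_1,e_2\}$ such that $P(a)\ne P(a+e)$ for at least half of the points $a\in Y$. A random map from the colors to $\{0,1\}$ separates each such pair with probability $1/2$. Fix a map $\chi$ that separates at least half of them. For $a\in\Lambda$, put
$$f(a)=\begin{cases}\chi(P(a+e))-\chi(P(a))&\text{if }\|a\|_\infty\le r-2,\\0&\text{otherwise.}\end{cases}$$
Then $f$ takes values in $\{-1,0,1\}$, and $F:=\|f\|^2\ge|Y|/4\ge t^2$.

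Let $C=(-\frac12,\frac12)^2$. For every angle $\theta_0$ there is a $v\in\{\pm e_1,\pm e_2\}$ such that $R_{-\theta_0}v$ makes an angle of at most $\pi/4$ with $e$. Then $\|R_{-\theta_0}v-e\|_\infty<1$. Hence there is a closed disc $D\subset C$ of positive radius such that
$$D+R_{-\theta}v\subset e+C \tag{6}$$
for all $\theta$ near $\theta_0$.

By compactness, the circle is covered by finitely many arcs, each with its own $v$ and $D$ satisfying (6). For each of the two choices of $e$, these data are independent of the input. It is therefore enough to count the candidates whose witness angle lies in one such arc.

Fix this arc, its $v$ and $D$, and a smooth function $\omega\ge0$ supported in $D$ with $\int\omega=1$. For $x\in\Lambda$, put
$$h(x)=\begin{cases}\chi(T(x+v))-\chi(T(x))&\text{if }x\in V(r),\\0&\text{otherwise.}\end{cases}$$
If $h(x)\ne0$, then $x$ or $x+v$ is a break in $V(r+1)$. So $\|h\|^2=O(mt)$ by Lemma 4(i).

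For all $c\in\mathbb R^2$ and all angles $\theta$, define
$$\Psi(c,\theta)=\sum_{a,x\in\Lambda}f(a)\,h(x)\,\omega\big(R_{-\theta}(x-c)-a\big),\qquad W(\theta)=\sum_{a,z\in\Lambda}f(a)^2\,\omega\big(R_{-\theta}z-a\big).$$
Only $F$ values of $a$ contribute. For each of them, $O(1)$ terms contribute, and these have $|x-c|\le m$ and $|z|\le m$, respectively. Therefore
$$|\nabla_c\Psi|=O(F),\qquad|\partial_\theta\Psi|=O(mF),\qquad|W'|=O(mF). \tag{7}$$

*Step 2: $\Psi(c,\theta)=W(\theta)$ at every witness with $\theta$ in the arc.* Suppose that $f(a)\ne0$ and $\omega(R_{-\theta}(x-c)-a)\ne0$. Then $R_{-\theta}(x-c)\in a+C$, and by (6), $R_{-\theta}(x+v-c)\in a+e+C$. Both points have $\ell_\infty$-norm at most $r$.

Hence $x\in V(r)$, and both $x-c$ and $x+v-c$ lie in the core. Plausibility gives $T(x)=P(a)$ and $T(x+v)=P(a+e)$, so $h(x)=f(a)$. Since $c\in\mathbb Z^2$, the substitution $z=x-c$ turns $\Psi(c,\theta)$ into $W(\theta)$.

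*Step 3: sectors in which $W$ is small.* The function $y\mapsto\sum_af(a)^2\omega(y-a)$ is smooth and has compact support. Its Fourier transform is $\widehat{f^2}\,\hat\omega$. Poisson summation gives
$$W(\theta)=F+\sum_{k\in\mathbb Z^2\setminus\{0\}}e^{2\pi ik\cdot z_0}\ \widehat{f^2}(R_{-\theta}k)\ \hat\omega(R_{-\theta}k).$$
We have $|\hat\omega(\xi)|=O(|\xi|^{-3})$ and $\|f^2\|^2=F$. By Minkowski's inequality and Lemma 5,
$$\Big(\int_0^{2\pi}|W(\theta)-F|^2\,d\theta\Big)^{1/2}\le\sum_{k\ne0}O\big(|k|^{-3}\sqrt{mF}\big)=O(\sqrt{mF}). \tag{8}$$

Call a narrow sector *bad* if it contains an angle with $W<F/2$. By (7), $W\le3F/4$ on an arc of length $\Theta(1/m)$ around that angle. Narrow sectors have length at least $1/(2m)$, so these arcs have bounded overlap. Each of them contributes $\Omega(F^2/m)$ to the integral in (8). Hence there are $O(m^2/F)$ bad sectors. By Lemma 4(ii), they account for $O(m^3t/F)=O(m^3/t)$ candidates.

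*Step 4: the other sectors.* Let $Q'$ be the number of candidates whose sector is not bad and whose witness angle lies in our arc. By Step 2, $\Psi\ge F/2$ at each of their witnesses $(c,\theta)$. By (7), for a small constant $\varepsilon>0$, we have $\Psi\ge F/4$ on the set
$$\{(c',\theta'):\ |c'-c|\le\varepsilon,\ |\theta'-\theta|\le\varepsilon/m\}.$$
Each of these sets has measure $\Omega(1/m)$. They have bounded overlap, because there is only one witness per location and narrow sector. So
$$\int_0^{2\pi}\!\!\int_{\mathbb R^2}\Psi^2\,dc\,d\theta=\Omega(Q'F^2/m). \tag{9}$$

For an upper bound, put $\psi(y)=\sum_af(a)\omega(y-a)$, so that $\Psi(c,\theta)=\sum_xh(x)\psi(R_{-\theta}(x-c))$. The Fourier transform of $\Psi$ in $c$ has modulus $|\hat h(\xi)|\,|\hat\psi(R_{-\theta}\xi)|$. By Plancherel's theorem, a rotation of $\xi$, and Lemma 5,
$$\int_0^{2\pi}\!\!\int_{\mathbb R^2}\Psi^2\,dc\,d\theta=\int_{\mathbb R^2}|\hat\psi(\xi)|^2\int_0^{2\pi}|\hat h(R_\theta\xi)|^2\,d\theta\,d\xi\le O(m^2t)\int_{\mathbb R^2}\Big(1+\frac1{|\xi|}\Big)|\hat\psi(\xi)|^2\,d\xi. \tag{10}$$

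We claim that the last integral is $O(F\log m)$. The translates of $\omega$ in $\psi$ have disjoint supports, so $\int|\hat\psi|^2=F\int\omega^2=O(F)$. It remains to bound the integral of $|\hat\psi|^2/|\xi|$ over $|\xi|\le1$.

We have $|\hat\psi|=|\hat f|\,|\hat\omega|\le|\hat f|$. In the plane, the Fourier transform of $e^{-2\pi|\xi|}/|\xi|$ is $\kappa(x)=(1+|x|^2)^{-1/2}$. Hence
$$\int_{|\xi|\le1}\frac{|\hat\psi(\xi)|^2}{|\xi|}\,d\xi\le e^{2\pi}\int_{\mathbb R^2}|\hat f(\xi)|^2\,\frac{e^{-2\pi|\xi|}}{|\xi|}\,d\xi=e^{2\pi}\sum_{a,a'}f(a)f(a')\,\kappa(a-a').$$

Fix $a$, and let $a'$ range over a line of $\Lambda$ parallel to $e$, at distance $j$ from $a$. The sum of $f$ over any interval of this line telescopes to a number in $[-1,1]$. On the line, the sets $\{a':\kappa(a-a')>s\}$ are intervals, and $\kappa(a-a')\le(1+j^2)^{-1/2}$. Integrating over $s$ gives
$$\Big|\sum_{a'\text{ on the line}}f(a')\,\kappa(a-a')\Big|\le(1+j^2)^{-1/2}.$$
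The $O(m)$ lines that meet the support of $f$ contribute $O(\log m)$ in total. Summing over the $F$ points $a$ with $f(a)\neq0$ proves the claim.

Now (9) and (10) give $Q'F^2/m=O(m^2tF\log m)$. Since $F\ge t^2$,
$$Q'=O(m^3t\log m/F)=O(m^3\log m/t).$$
Together with Step 3, this proves the bound on $Q$. The remaining assertions of the theorem follow from $\sqrt m\le t\le m$. ∎

**Lemma 7.** *The states of $I$ can be split into $O(1)$ runs of consecutive states such that, along each run, the membership of each pixel in $S_\theta$ changes at most once.*

*Proof.* Consider the eight rays from the origin through the vertices and edge midpoints of $\Pi$. While $R_{-\theta}z$ stays strictly between two consecutive rays, its membership in $\Pi$ is decided by a single side of $\Pi$. Moreover, $\|z\|_\theta$ is strictly monotone in $\theta$. So the membership changes at most once.

Suppose then that the membership of $z$ changes more than once in $I$. The trajectory of $R_{-\theta}z$ must meet both $\partial\Pi$ and one of the rays. This trajectory has length at most $1$. So $R_{-\theta_I}z$ is within distance $O(1)$ of a vertex or an edge midpoint of $\Pi$.

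There are $O(1)$ such pixels, and each of them changes its membership $O(1)$ times. Cut the sequence of states at these changes. ∎

**Lemma 8.** *After $\tilde O(m^2)$ preprocessing of $I$, an occurrence at a given location $c$ with angle in $I$ can be found, or ruled out, using $\tilde O(1)$ time and $O(\log^2m)$ fingerprints $\varphi(T_c,S_\theta\cap S_{\theta'})$ with $\theta,\theta'\in I$. All matching states can be listed in $\tilde O(1)$ further time each.*

*Proof.* We treat each run of Lemma 7 separately. Let its states be $1,\dots,k$, where $k=O(m^2)$. For $\ell\le i$ we have $A_\ell\subseteq S_i$, so we can define words over $\mathbb F_p$ by
$$w_i=\big(\varphi(P_i,A_1),\dots,\varphi(P_i,A_i)\big),\qquad w(c)=\big(\varphi(T_c,A_1),\dots,\varphi(T_c,A_k)\big).$$
Then $T_c=P_i$ on $A_i$ if and only if $w_i$ is a prefix of $w(c)$. We do not write these words out, but evaluate their letters on demand.

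*Letters of $w_i$.* Extend $P_i$ by $0$ outside $S_i$. For each pair of adjacent pixels in $A_k$, let $\ell_0$ be the first index at which both belong to $A_{\ell_0}$. The term of this pair in the fingerprint of $P_i$ changes $O(1)$ times as $i$ runs from $1$ to $k$. Record its initial value as a weight at the point $(\ell_0,1)$. Record each change, occurring at state $i'$, as a weight at $(\ell_0,i')$.

Then $\varphi(P_i,A_\ell)-P_i(z_0)$ is the total weight in $[1,\ell]\times[1,i]$. There are $O(m^2)$ weighted points. A range tree [3], built in $\tilde O(m^2)$ time, therefore gives any letter of any $w_i$ in $\tilde O(1)$ time.

*Comparing words.* The shapes $A_\ell$ are nested. So if two of our words agree at some position, they agree at all earlier positions. By binary search, two words can be compared lexicographically with $O(\log m)$ letter evaluations.

Let $w_i^+$ be $w_i$ followed by a new largest letter. Then $w_i$ is a prefix of $w(c)$ if and only if $w_i\le w(c)<w_i^+$. Sort the $2k$ words $w_i$ and $w_i^+$ during preprocessing, in $\tilde O(m^2)$ time. Let $\rho(c)$ be the number of these words that are at most $w(c)$. It can be found with $O(\log^2m)$ letters of $w(c)$. Now $T_c=P_i$ on $A_i$ if and only if $\rho(c)$ lies in an interval $L_i$ determined by the sorted order.

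*Combining the chains.* Apply the same construction to the shapes $A_i'$, with the order of the states reversed. This gives a rank $\rho'(c)$ and intervals $L_i'$. By (4), state $i$ is an occurrence at $c$ if and only if
$$(\rho(c),\rho'(c))\in L_i\times L_i'.$$
Store these $k$ rectangles in a two-level segment tree [3], in $\tilde O(k)$ time. It finds a rectangle containing a query point, if there is one, in $\tilde O(1)$ time. It lists all such rectangles in $\tilde O(1)$ further time each. ∎

**Theorem 9.** *For every constant $b$, the rotated matching problem can be solved in $\tilde O(n^2m^{2/3}+m^3)$ time with error probability at most $n^{-b}$, with a matching angle for each reported location. All matching pairs of a location and a state can be listed in $\tilde O(1)$ further time each.*

*Proof.* Suppose that there are no fingerprint collisions.

*Correctness.* Blank boxes are answered correctly, as shown in Section 3.1. An occurrence in any other box is plausible, so it belongs to a candidate $(c,I)$, with $I\subseteq J$ and $(c,J)$ mixed. Every shape $U$ queried for this candidate lies in $H_J$. So all breaks in $c+U$ belong to $X^*$.

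The set $(c+U)\cap(c+U-e_j)$ consists of the pixels in a convex polygon with $O(1)$ sides. Hence the two range-sum structures evaluate (3) correctly, and Lemma 8 settles the candidate.

*Preprocessing time.* Renaming the colors takes $\tilde O(n^2)$ time. Lemma 8 costs $\tilde O(m^2)$ for each of the $O(m)$ narrow sectors.

To build the tables for $J$, pass through its states in order. Maintain $\varphi(P_\theta,K_J)$, the size of $S_\theta$, and the number of its pixels of each color. Each pixel change affects $O(1)$ terms, and there are $O(m^3)$ changes over all sectors. The total time is $\tilde O(n^2+m^3)$.

*Time per block.* For fixed $J$, the sums in (3) with $U=K_J$ are convolutions of $O(m)\times O(m)$ arrays of $O(\log n)$-bit integers. The same is true of the numbers of breaks in $c+H_J$. The union of the sets $c+H_J$ over the mixed boxes $(c,J)$ is the support of one more such convolution. Each convolution can be computed exactly in $\tilde O(m^2)$ time. So Step 1 and the computation of $X^*$ take $\tilde O(m^{5/2})$ time.

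There are $O(m^{5/2})$ boxes, so Step 2 takes $\tilde O(m^{5/2}+Q)$ time.

Since $N=O(m^2)$, our choice of $M$ satisfies $N\le M\le N^2$. By Proposition A with $\eta=1/3$, the range-sum structures are built in $\tilde O(m^{8/3})$ time, and they answer a query in $\tilde O(1+N/m^{4/3})$ time. By Lemma 8 and Theorem 6, Step 4 takes
$$\tilde O\big(Q+QN/m^{4/3}\big)=\tilde O\big(m^{5/2}+m^{8/3}\big)$$
time.

Each block therefore costs $\tilde O(m^{8/3})$, and the $O(n^2/m^2)$ blocks cost $\tilde O(n^2m^{2/3})$ in total. To list all matching states, use the full lists in the blank tables and the reporting form of Lemma 8.

Finally, a collision occurs with probability at most $n^{-b}$. We stop the algorithm if it exceeds the stated time bound, which can happen only in that event. ∎
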